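\documentclass[11pt,a4paper]{article}

\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\large\scshape}
\titleformat*{\subsection}{\normalsize\bfseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\moduli}{\mathcal M_g}
\newcommand{\ts}{\mathbf X_g}
\newcommand{\tri}{\mathbf Y_g}
\newcommand{\graphs}{\mathcal G_g}

\begin{document}

{\Large\scshape A short proof that the Thurston set is sparse among\\ trivalent surfaces}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\em Abstract.} Anderson, Parlier and Pettet showed that a random trivalent surface of genus $g$ is at distance at least $C\log(g)$ from the surfaces whose systoles fill, distance being measured along paths of trivalent surfaces. We give a short proof of their theorem by counting intersections between pants decompositions. The proof also shows that the bound survives when paths may leave the set of trivalent surfaces, provided their endpoints lie in it.

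\section{Introduction}

One way to study the shape of the moduli space $\moduli$ of closed hyperbolic surfaces of genus $g$ is to ask how its natural subsets sit with respect to each other as $g$ grows. Here we consider two such subsets, and we equip $\moduli$ with either the Teichm\"uller or the Thurston metric, denoted by $d$.

The first is the set $\tri$ of {\it trivalent surfaces}, those having a pants decomposition with all curve lengths in a fixed interval $[a,b]$. Surfaces of this kind were used by Rafi and Tao \cite{RT} to prove that the thick part of $\moduli$ has diameter of order $\log(g)$. The second is the {\it Thurston set} $\ts$ of surfaces filled by their systoles (shortest closed geodesics), which Thurston \cite{Thurston} put forward as a possible spine.

Anderson, Parlier and Pettet compared the two. They fix $0<a<2\arcsinh(1)<b$, for instance $a=\frac1{10}$ and $b=10$, and give $\tri$ the path metric induced by $d$. The dual graph of a pants decomposition belongs to the set $\graphs$ of isomorphism classes of connected trivalent graphs with $2g-2$ vertices, where loops and multiple edges are allowed. A {\it random} surface in $\tri$ is obtained by choosing a graph uniformly in $\graphs$ and gluing pants with cuff lengths $2\arcsinh(1)$ accordingly, without twisting. Their main result is the following.

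\begin{theorem}[{\cite[Theorem 1.3]{APP}}]\label{thm:main}
There is a constant $C>0$, independent of $g$, such that with probability tending to $1$ as $g\to\infty$, the distance in $\tri$ between a random surface and $\ts$ is at least $C\log(g)$.
\end{theorem}

We prove a somewhat stronger statement, which involves $d$ itself and allows any choice of twists and of cuff lengths up to $b$. Call a pants decomposition {\it short} if each of its curves has length at most $b$.

\begin{theorem}\label{thm:ambient}
For every $b>0$ there is $C>0$ such that, for all large $g$, all but a proportion $g^{-Cg}$ of the graphs $G\in\graphs$ have the following property. If $y\in\moduli$ has a short pants decomposition with graph $G$, and $x\in\ts$ has a short pants decomposition, then $d(x,y)$ and $d(y,x)$ are both at least $C\log(g)$.
\end{theorem}

A path in $\tri$ between $y$ and $\ts$ has an endpoint in $\ts\cap\tri$, and it is at least as long as the distance between its endpoints. So Theorem \ref{thm:ambient} implies Theorem \ref{thm:main}. Note that both theorems concern only those points of $\ts$ which have a short pants decomposition. For the distance to the whole of $\ts$, Gao \cite{Gao} obtained a Teichm\"uller lower bound of order $\log\log(g)$ for Weil--Petersson random surfaces.

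The plan of the proof is that of \cite{APP}: filling systoles force short cycles in the graph, few graphs have that many short cycles, and few graphs are close to a given one. Lemma \ref{lem:cycles}, the first step, is their observation. The other two steps are done differently. In \cite{APP}, most of the work goes into showing that $\tri$ is uniformly quasi-isometric to $\graphs$ with the metric of simultaneous Whitehead moves. This requires deformations inside $\tri$ and an iterated surgery on pants decompositions, and the counting is then carried out with Whitehead moves. We use none of this. Instead we measure closeness by the total intersection number of two pants decompositions, which the collar lemma bounds directly in terms of $d$. The count needed for this (Lemma \ref{lem:dehn}) is due to Bin, Fuladi, de Mesmay and Tinarrage \cite{BFMT}, who used it to study universal families of curves, and we include its proof. Graphs with short cycles are counted by adding edges to a spanning tree.

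Apart from elementary facts about surfaces, we rely on three classical results, each stated where it is used: the collar lemma, Dehn's coordinates for multicurves, and Wolpert's inequality.

\section{Short cycles from filling systoles}

Fix $b>0$. We write $G(P)\in\graphs$ for the graph of a pants decomposition $P$, with a vertex for each pair of pants and an edge for each curve. It determines $P$ up to homeomorphism. We write $i(\cdot,\cdot)$ for geometric intersection number, summed over components.

By the collar lemma \cite[Theorem 4.1.1]{Buser}, the geodesics of a short pants decomposition $P$ have disjoint annular collars of total width $w=2\arcsinh(1/\sinh(b/2))$. A closed geodesic $\gamma$ traverses one of these collars each time it crosses $P$, so
\begin{equation}\label{eq:collar}
i(\gamma,P)\le \ell(\gamma)/w .
\end{equation}

Set $L=\lceil 2b/w\rceil$. We say that a graph is {\it locally cyclic} if each vertex lies in a connected subgraph which has at most $L$ edges and contains a cycle. Loops and pairs of parallel edges count as cycles.

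\begin{lemma}\label{lem:cycles}
If $P$ is a short pants decomposition of $x\in\ts$, then $G(P)$ is locally cyclic.
\end{lemma}

\begin{proof}
Since the systoles fill, every simple closed geodesic is crossed transversally by a systole. Given a vertex $z$ of $G(P)$, choose a systole $\alpha$ crossing a cuff of the pair of pants $z$, and then a systole $\beta$ crossing $\alpha$. Both have length at most $b$.

These two curves cross exactly once. Otherwise, join two intersection points by the shorter arc of $\alpha$ and by the shorter arc of $\beta$. Distinct geodesic arcs with the same endpoints are not homotopic, so we get an essential loop no longer than a systole. It has corners, so it can be shortened, which is absurd.

Let $H$ consist of the open pairs of pants and the curves of $P$ that meet $\alpha\cup\beta$. Each such curve is crossed by $\alpha$ or by $\beta$, even if it is one of the two. Hence $H$ is a subgraph of $G(P)$, and by \eqref{eq:collar} it has at most $2b/w\le L$ edges. It contains $z$, and it is connected because $\alpha\cup\beta$ is. If $H$ were a tree, the union of its pants and curves would be a sphere with holes containing $\alpha\cup\beta$. But two closed curves on a sphere cannot cross exactly once.
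\end{proof}

\section{Sparseness of $\ts$ among trivalent surfaces}

Theorem \ref{thm:ambient} will follow from two counts, one of graphs and one of pants decompositions.

\begin{notation}
We write $A(g)\lesssim B(g)$ if $A(g)\le c^g B(g)$ for all $g\ge2$, where $c$ depends only on $b$. We also set $n=2g-2$ and $h=4^{-L}$.
\end{notation}

\subsection{Counting graphs}

It is well known that $\graphs$ has $g^g$ elements up to an exponential factor (see \cite{Bollobas,GPY}). We need only the easy lower bound. Adding a perfect matching to a cycle with vertices $1,\dots,n$ gives an element of $\graphs$, and there are $1\cdot3\cdots(2g-3)\ge(g-1)!$ matchings. The matching can be recovered from the resulting graph together with the walk of length $n$ around the cycle. A graph in $\graphs$ has at most $n3^n$ walks of length $n$, so
\begin{equation}\label{eq:all}
|\graphs|\ \ge\ \frac{(g-1)!}{n3^n}\ \gtrsim\ g^g .
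\end{equation}

\begin{lemma}\label{lem:graphs}
The number of locally cyclic graphs in $\graphs$ is $\lesssim g^{(1-h)g}$.
\end{lemma}

\begin{proof}
We use two simple bounds. In a graph with valences at most $3$, a ball of radius $L$ has at most $4^L$ vertices. There are at most $4^n$ trees with $n$ vertices up to isomorphism, since a tree is determined by the $2n-2$ up and down steps of a walk around it. Number the vertices of each such tree once and for all.

Let $G\in\graphs$ be locally cyclic. Start from a spanning tree and restore the $g$ remaining edges one at a time: at each step, take the first vertex $u$ whose current valence is less than $3$, and add a missing edge $uv$. Call the step {\it local} if $v$ was within distance $L$ of $u$ just before the edge was added.

Any vertex $z$ lies in a connected subgraph of $G$ with at most $L$ edges containing a cycle. The step that completes this cycle is local, and its vertex $u$ is within distance $L$ of $z$ in $G$. Thus the balls of radius $L$ about the vertices $u$ of the local steps contain all $n$ vertices, and there are at least $n/4^L\ge hg$ local steps.

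Now $G$ is determined by the tree and the successive vertices $v$. Choose the tree, and choose which steps are local. There are then at most $4^L$ possibilities for $v$ at a local step, and at most $n$ at each of the other steps, which number at most $(1-h)g$. The total is at most
$$
4^n\cdot 2^g\cdot 4^{Lg}\cdot n^{(1-h)g}\ \lesssim\ g^{(1-h)g}.\qedhere
$$
\end{proof}

\subsection{Counting pants decompositions}

Let $P=\{\gamma_1,\dots,\gamma_{3g-3}\}$ be a pants decomposition. Dehn's theorem (see \cite[\S1.2]{PH}) says that a multicurve $Q$ is determined up to isotopy by the numbers $m_j=i(Q,\gamma_j)$ together with twisting numbers $t_j\in\mathbb Z$. When $m_j=0$, the number $t_j$ counts the components of $Q$ parallel to $\gamma_j$. A Dehn twist about $\gamma_j$ changes $t_j$ by $\pm m_j$ and fixes the other coordinates.

\begin{lemma}[{\cite[Proposition 10]{BFMT}}]\label{lem:dehn}
Given $P$ and an integer $M\ge0$, the pants decompositions $Q$ with $i(P,Q)\le M$ have at most $\binom{M+6g-6}{6g-6}$ different graphs.
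\end{lemma}

\begin{proof}
If $m_j=0$, then $\gamma_j\in Q$ by the maximality of $Q$, so $t_j=1$; in this case put $s_j=0$. If $m_j>0$, let $s_j\in\{0,\dots,m_j-1\}$ be the residue of $t_j$ modulo $m_j$. The numbers $m_j$ and $s_j$ determine $Q$ up to Dehn twists, and hence they determine $G(Q)$. They can be read off from the $6g-6$ non-negative integers $s_j$ and $m_j-s_j$, whose sum is at most $M$. The binomial coefficient is the number of such lists.
\end{proof}

\subsection{Counting graphs near the Thurston set}

Recall that $d(x,y)$ is an infimum over homeomorphisms $f\colon x\to y$. For the Thurston metric it is the infimum of $\log \mathrm{Lip}(f)$, and for the Teichm\"uller metric it is the infimum of $\frac12\log K$ where $f$ is $K$-quasiconformal. By Wolpert's inequality \cite[Lemma 3.1]{Wolpert}, a $K$-quasiconformal map multiplies geodesic lengths of closed curves by at most $K$. So for either metric, if $d(x,y)<r$ then there is a homeomorphism $f\colon x\to y$ whose effect on the geodesic length of every closed curve $\gamma$ satisfies
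\begin{equation}\label{eq:stretch}
\ell_y(f(\gamma))\le e^{2r}\,\ell_x(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ambient}]
Set $C=h/14$ and $M=\lfloor (6g-6)Lg^{2C}\rfloor$. Call $G\in\graphs$ {\it exceptional} if it fails the property in the theorem. There are then surfaces $x\in\ts$ and $y\in\moduli$, with short pants decompositions $P$ and $Q$ respectively, such that $G(Q)=G$ and one of $d(x,y)$, $d(y,x)$ is less than $C\log(g)$.

If $d(x,y)<C\log(g)$, take $f\colon x\to y$ as in \eqref{eq:stretch}. The $3g-3$ curves of $f(P)$ have length at most $bg^{2C}$ on $y$, so \eqref{eq:collar}, applied to $Q$, gives
$$
i(P,f^{-1}(Q))=i(f(P),Q)\le (3g-3)\,bg^{2C}/w\le(6g-6)Lg^{2C}.
$$
If $d(y,x)<C\log(g)$, the same estimate for a map $f\colon y\to x$ bounds $i(P,f(Q))$. In both cases, $G$ is the graph of a pants decomposition of $x$ whose intersection number with $P$ is at most $M$.

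By Lemmas \ref{lem:cycles} and \ref{lem:graphs}, there are $\lesssim g^{(1-h)g}$ possibilities for $G(P)$, that is, for $P$ up to homeomorphism. For each of them, Lemma \ref{lem:dehn} and the inequality $\binom pq\le(ep/q)^q$ leave at most
$$
\binom{M+6g-6}{6g-6}\le\bigl(e(Lg^{2C}+1)\bigr)^{6g-6}\lesssim g^{12Cg}
$$
possibilities for $G$. The number of exceptional graphs is therefore
$$
\lesssim\ g^{(1-h+12C)g}=g^{(1-2C)g}.
$$
By \eqref{eq:all}, their proportion in $\graphs$ is $\lesssim g^{-2Cg}$, and so it is at most $g^{-Cg}$ for large $g$.
\end{proof}

We end with a remark on the meaning of ``random''. Since the proof bounds the number of exceptional graphs, it applies to any distribution under which each graph has probability $\lesssim g^{-g}$. An example is the uniformly random pairing of the cuffs of $n$ pairs of pants, where a given graph arises from at most $n!\,6^n\lesssim g^{2g}$ of the $1\cdot 3\cdots(3n-1)\gtrsim g^{3g}$ pairings.

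\end{document}
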